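\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{A short proof of the regularity upgrade of pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zhang proved that the pressure of an incompressible flow is twice as regular as the velocity, in both the Sobolev and the Besov scale. We give a short proof of their theorem for the whole range of exponents. The Sobolev estimate is read off from an exact formula which writes $|\nabla|^{2s}p$ in terms of $|\nabla|^s u$ using only operators of order zero. The Besov estimate follows from a single splitting of the velocity. No paraproduct, square function, maximal function or interpolation theorem is used.
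\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and the pressure $p$ of an ideal fluid in $\R^n$, $n\ge2$, obey the Euler equations
\begin{align*}
\partial_t u+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0.
\end{align*}
At each fixed time $p$ therefore solves
\begin{align}\label{poisson}
-\Delta p=\partial_l\partial_k(u_lu_k).
\end{align}
Here and below the repeated indices $l,k$ are summed from $1$ to $n$. Time plays no further role. We write $D=|\nabla|$ and $R_k=\partial_kD^{-1}$, take $u$ to be a divergence-free Schwartz field, and define $p=R_lR_k(u_lu_k)$.

Equation \eqref{poisson} suggests that $p$ is only as smooth as $u$. However, for any two divergence-free fields $f$ and $g$,
\begin{align}\label{three}
\partial_l\partial_k(f_lg_k)=\partial_l(g_k\,\partial_kf_l)=(\partial_kf_l)(\partial_lg_k),
\end{align}
so one derivative on $u$ controls two derivatives on $p$. The main theorem of Li and Zhang \cite[Theorem 1.1]{LZ} says that this doubling persists at fractional orders.

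\begin{thm}[Sobolev and Besov estimates, \cite{LZ}]\label{main}
Let $u\in\mathcal S(\R^n)$ be divergence-free. If $0\le s\le1$ and $1<q<\infty$, then
\begin{align}\label{sob}
\|p\|_{W^{2s,q}}\lesssim\|u\|_{W^{s,2q}}^2.
\end{align}
If $0<s<1$ and $1\le q,r\le\infty$, then
\begin{align}\label{besov}
\|p\|_{\dot B^{2s}_{q,r}}\lesssim\|u\|_{\dot B^s_{2q,2r}}^2.
\end{align}
The choice $q=r=\infty$ is the H\"older estimate $\|p\|_{\dot B^{2s}_{\infty,\infty}}\lesssim\|u\|^2_{\dot B^s_{\infty,\infty}}$. This last estimate is false at $s=1$, where one has instead
\begin{align}\label{lip}
\|p\|_{\dot B^2_{\infty,\infty}}\lesssim\|\nabla u\|_\infty^2.
\end{align}
\end{thm}

Double regularity in H\"older spaces goes back to Silvestre \cite{Si}, Isett \cite{Is} and Constantin \cite{Co}. Colombo, De Rosa and Forcella \cite{CDF} obtained the Besov estimate on the torus for $1<q<\infty$, by combining \eqref{three} with a bilinear real interpolation theorem. The proof of Theorem \ref{main} in \cite{LZ} starts from Bony's paraproduct decomposition. In the Sobolev case it also uses the Littlewood--Paley square function and vector-valued maximal inequalities. A second route to \eqref{sob}, pointed out in \cite{LZ}, is the refined fractional Leibniz rule of Li \cite{Li}. D'Ancona \cite{DA} has a short proof of a rule of this type, which rests on Stein's estimates for the square function $g_\lambda^*$.

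The purpose of this note is to show that these tools can be dispensed with. Consider the two quadratic operators of order zero
\begin{align*}
Q_0(f)=R_lR_k(f_lf_k),\qquad Q_1(f)=(R_kf_l)(R_lf_k).
\end{align*}
By the definition of $p$ and by \eqref{three},
\begin{align}\label{ends}
p=Q_0(u),\qquad D^2p=Q_1(Du).
\end{align}
Our observation is that there is an equally exact formula at every intermediate order.

\begin{thm}[Fractional derivatives of the pressure]\label{formula}
For each $0<s<1$ there is $\mu\in\mathcal S(\R)$ such that, for every divergence-free $u\in\mathcal S(\R^n)$,
\begin{align}\label{key}
D^{2s}p=\int_\R \mu(\tau)\,D^{2i\tau}\,(Q_0+Q_1)\bigl(D^{-i\tau}D^su\bigr)\,d\tau .
\end{align}
\end{thm}

Every operator acting on $D^su$ in \eqref{key} has order zero, so \eqref{sob} follows from H\"older's inequality and Mikhlin's multiplier theorem. The latter is the only nonelementary result we quote, and the Besov estimates do not need it.

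\begin{rem*}
The gain is explained in \cite{LZ} by the heuristic that $D^{2s}p$ behaves like a Riesz transform of $D^su\,D^su$. Formula \eqref{key}, which we have not seen elsewhere, turns this heuristic into an identity. The device behind it, expanding a symbol in imaginary powers by the Mellin transform, is classical: see Coifman and Meyer \cite{CM} for bilinear symbols and Cowling \cite{Cw} for spectral multipliers. One may view \eqref{key} as an explicit form of Calder\'on's complex interpolation \cite{Ca} between the two identities \eqref{ends}.
\end{rem*}

\begin{rem*}
The splitting that we use for \eqref{besov} is the one underlying the interpolation theorem of \cite{CDF}. We apply it directly to one frequency block of $p$, in the spirit of \cite{Is}. This removes both the interpolation spaces and the singular integrals, and so the cases $q=1$ and $q=\infty$ need no extra work.
\end{rem*}

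Section 2 fixes notation and states two linear estimates. Section 3 proves Theorem \ref{formula} and the estimates \eqref{sob}--\eqref{lip}. The failure at $s=1$ is shown in Section 4.

\section{Preliminaries}

Constants implied by $\lesssim$ may depend on $n$, on the exponents, and on fixed auxiliary functions. We set $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and let $T_m$ be the Fourier multiplier with symbol $m$. Thus $D^z$ has symbol $|\xi|^z$ and $R_k$ has symbol $i\xi_k/|\xi|$. Products of complex vectors are taken without conjugation. Every function on $\R^n$ to which a multiplier is applied below has its Fourier transform in $L^1\cap L^2$.

Fix a smooth radial $\chi$ with $\chi=1$ for $|\xi|\le1$ and $\chi=0$ for $|\xi|\ge2$. Let $P_{\le j}$ have symbol $\chi(2^{-j}\xi)$, and put $P_j=P_{\le j}-P_{\le j-1}$. As in \cite{LZ}, the norms are
\begin{align*}
\|f\|_{W^{s,q}}=\|f\|_q+\|D^sf\|_q,\qquad
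\|f\|_{\dot B^s_{q,r}}=\bigl\|\bigl(2^{js}\|P_jf\|_q\bigr)_{j\in\Z}\bigr\|_{l^r}.
\end{align*}

If $m$ is smooth away from the origin and homogeneous of degree $d$, then Bernstein's inequality reads
\begin{align}\label{bern}
\|T_mP_jf\|_q\lesssim2^{jd}\|P_jf\|_q\lesssim 2^{jd}\|f\|_q,\qquad 1\le q\le\infty.
\end{align}
Indeed, by scaling we may take $j=0$. Multiplying $m$ by a cutoff to a slightly larger annulus then makes $T_m$ a convolution with a Schwartz function, and $P_0$ is such a convolution too.

Mikhlin's theorem \cite[Theorem 6.2.7]{Gr} states that if $|\partial^\alpha m(\xi)|\le A|\xi|^{-|\alpha|}$ for $\xi\ne0$ and $|\alpha|\le [n/2]+1$, then $\|T_mf\|_q\lesssim A\|f\|_q$ for $1<q<\infty$. In particular,
\begin{align}\label{mik}
\|R_kf\|_q\lesssim\|f\|_q,\qquad
\|D^{i\tau}f\|_q\lesssim(1+|\tau|)^n\|f\|_q,\qquad \tau\in\R,\ 1<q<\infty.
\end{align}

\section{Regularity of pressure}

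\begin{proof}[Proof of Theorem \ref{formula}]
Since $0<s<1$, the function $t\mapsto e^{st}/(1+e^t)$ is Schwartz. By Fourier inversion at $t=\log\rho$, there is $\mu\in\mathcal S(\R)$ with
\begin{align}\label{mellin}
\rho^s=\int_\R\mu(\tau)\,\rho^{i\tau}(1+\rho)\,d\tau,\qquad\rho>0.
\end{align}
We apply this with
\begin{align*}
\rho=\frac{|\zeta|^2}{|\xi||\eta|},\qquad \zeta=\xi+\eta,
\end{align*}
where $\xi$ and $\eta$ are the frequencies of the two factors $u$. Define
\begin{align*}
K=-\frac{(\zeta\cdot\hat u(\xi))\,(\zeta\cdot\hat u(\eta))}{(2\pi)^{2n}|\zeta|^2},
\qquad\text{so that}\qquad
\rho K=-\frac{(\eta\cdot\hat u(\xi))\,(\xi\cdot\hat u(\eta))}{(2\pi)^{2n}|\xi||\eta|},
\end{align*}
because $\xi\cdot\hat u(\xi)=\eta\cdot\hat u(\eta)=0$. These are exactly the integrands of $Q_0$ and $Q_1$:
\begin{align*}
Q_0(u)(x)=\iint e^{ix\cdot\zeta}K\,d\xi\,d\eta,\qquad
Q_1(u)(x)=\iint e^{ix\cdot\zeta}\rho K\,d\xi\,d\eta.
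\end{align*}
Replacing $u$ by $D^{s-i\tau}u$ multiplies the integrands by $(|\xi||\eta|)^{s-i\tau}$, and applying $D^{2i\tau}$ multiplies them by $|\zeta|^{2i\tau}$. Hence
\begin{align*}
D^{2i\tau}(Q_0+Q_1)(D^{s-i\tau}u)(x)
=\iint e^{ix\cdot\zeta}\rho^{i\tau}(1+\rho)\,(|\xi||\eta|)^sK\,d\xi\,d\eta.
\end{align*}
Now integrate against $\mu(\tau)\,d\tau$. Fubini's theorem applies, since $(1+\rho)|K|\le2|\hat u(\xi)||\hat u(\eta)|$. By \eqref{mellin} the right side becomes
\[
\iint e^{ix\cdot\zeta}\rho^s(|\xi||\eta|)^sK\,d\xi\,d\eta
=\iint e^{ix\cdot\zeta}|\zeta|^{2s}K\,d\xi\,d\eta=D^{2s}p(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{main}]
\underline{Proof of \eqref{sob}}. It suffices to show
\begin{align}\label{hom}
\|D^{2s}p\|_q\lesssim\|D^su\|_{2q}^2,\qquad0\le s\le1,
\end{align}
and to add the case $s=0$. By \eqref{mik} and H\"older's inequality,
\begin{align*}
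\|Q_0(f)\|_q+\|Q_1(f)\|_q\lesssim\|f\|_{2q}^2.
\end{align*}
For $s=0$ and $s=1$, \eqref{hom} now follows from \eqref{ends}. For $0<s<1$, formula \eqref{key}, Minkowski's inequality and \eqref{mik} give
\begin{align*}
\|D^{2s}p\|_q\lesssim\int_\R|\mu(\tau)|(1+|\tau|)^{3n}\,d\tau\;\|D^su\|_{2q}^2\lesssim\|D^su\|_{2q}^2.
\end{align*}

\underline{Proof of \eqref{besov} and \eqref{lip}}. Suppose that $u=v+w$, with $v$ and $w$ divergence-free Schwartz fields. By \eqref{three},
\begin{align*}
-\Delta p=(\partial_kv_l)(\partial_lv_k)+2\,\partial_l(w_k\,\partial_kv_l)+\partial_l\partial_k(w_lw_k).
\end{align*}
Apply $(-\Delta)^{-1}P_j$, and use \eqref{bern} with $d=-2,-1,0$ together with H\"older's inequality. For every $1\le q\le\infty$ this yields
\begin{align}\label{block}
\|P_jp\|_q\lesssim\bigl(2^{-j}\|\nabla v\|_{2q}+\|w\|_{2q}\bigr)^2.
\end{align}
The choice $v=u$, $w=0$, $q=\infty$ is \eqref{lip}.

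For \eqref{besov} choose $v=P_{\le j}u=\sum_{m\le j}P_mu$ and $w=\sum_{m>j}P_mu$. Both series converge uniformly with all their derivatives. Put $a_m=2^{ms}\|P_mu\|_{2q}$. Then \eqref{block} and \eqref{bern} give
\begin{align*}
2^{2js}\|P_jp\|_q\lesssim\Bigl(\sum_{m\le j}2^{-(1-s)(j-m)}a_m+\sum_{m>j}2^{-s(m-j)}a_m\Bigr)^2.
\end{align*}
Since $0<s<1$, the bracket is the convolution of $(a_m)$ with a summable sequence. Taking the $l^r$ norm in $j$ and using Young's inequality in $l^{2r}$, we get
\[
\|p\|_{\dot B^{2s}_{q,r}}\lesssim\|(a_m)\|_{l^{2r}}^2=\|u\|_{\dot B^s_{2q,2r}}^2.\qedhere
\]
\end{proof}

\section{A counterexample}

It remains to see that the H\"older estimate fails at $s=1$. As in \cite{LZ}, we add up dilates of a single field. We do not need to locate the frequency block on which the pressure is large, since it is enough to count the blocks.

\begin{prop}
For each large integer $N$ there is a divergence-free $u\in\mathcal S(\R^n)$ such that, with constants independent of $N$,
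\begin{align*}
\|u\|_{\dot B^1_{\infty,\infty}}+\|u\|_2\lesssim1,\qquad\|p\|_{\dot B^2_{\infty,\infty}}\gtrsim N.
\end{align*}
\end{prop}

\begin{proof}
Step 1. Let $\hat\psi\ge0$ be smooth, radial, not identically zero, and supported in $\{\frac12\le|\xi|\le1\}$. Then $\psi$ is real and $\partial_l\partial_k\psi(0)=-c\,\delta_{lk}$ with $c>0$. Define
\begin{align*}
V=(-\partial_2\psi,\partial_1\psi,0,\dots,0),\qquad u(x)=\sum_{m=1}^N2^{-m}V(2^mx).
\end{align*}
The field $u$ is divergence-free, and $P_j$ annihilates the terms with $|m-j|>2$. Hence $\|u\|_{\dot B^1_{\infty,\infty}}+\|u\|_2+\|u\|_\infty\lesssim1$.

Step 2. Since $\nabla u(0)=N\nabla V(0)$, identity \eqref{three} gives
\begin{align*}
\Delta p(0)=2N^2\bigl(\partial_1^2\psi\,\partial_2^2\psi-(\partial_1\partial_2\psi)^2\bigr)(0)=2c^2N^2.
\end{align*}
On the other hand, $\hat p$ is supported in $\{|\xi|\le2^{N+1}\}$, and $\|P_{\le0}\Delta p\|_\infty\lesssim\|u\|_\infty^2\lesssim1$ by \eqref{poisson}. Therefore, by \eqref{bern},
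\begin{align*}
2c^2N^2\le\|P_{\le0}\Delta p\|_\infty+\sum_{j=1}^{N+1}\|\Delta P_jp\|_\infty\lesssim1+N\|p\|_{\dot B^2_{\infty,\infty}}.
\end{align*}
This proves the proposition and completes the proof of Theorem \ref{main}.
\end{proof}

\end{document}
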